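\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\P{\mathbb{P}}
\def\sM{\mathscr{M}}\def\sD{\mathscr{D}}\def\sO{\mathscr{O}}
\def\ba{\mathbf{a}}\def\bb{\mathbf{b}}\def\e{\varepsilon}\def\ind{\mathrm{ind}}
\def\ol#1{\overline{#1}}\def\wt#1{\widetilde{#1}}
\def\floor#1{\lfloor#1\rfloor}\def\ceil#1{\lceil#1\rceil}

\begin{document}

\title[Fermat surfaces and CM regulators]{Lines on Fermat Surfaces and CM Regulators in $K_1$ and $K_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lines on the Fermat surface of degree $N$ prime to $6$ generate a subgroup of rank exactly $(N-1)(3N^2-24N+49)$ in the indecomposable part of $K_1$. For the CM motives of Asakura--Otsubo of conductor prime to $6$, this gives three independent classes, or two when the parameters are symmetric. In the symmetric case we also construct a class in $K_3$, express its regulator by values of ${}_4F_3$, and show that it generates the real Deligne cohomology.
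\end{abstract}

\maketitle

\section{Introduction}

Beilinson's conjectures \cite{beilinson} predict the ranks and the regulators of motivic cohomology groups from $L$-functions. For a motive with complex multiplication (CM) by a cyclotomic field, the $L$-function is well understood. Explicit classes are nevertheless scarce, and it is hard to determine the relations among them.

Let $l,p$ be distinct primes and $0<a,b<p$. Asakura and Otsubo \cite{ao1} studied a smooth projective surface $X$ over $\ol\Q$, fibered over the $t$-line with general fiber
$$y^p=x^a(1-x)^b(t^l-x)^{p-b}.$$
The ring $R=\Q[\mu_l\times\mu_p]$ acts on its cohomology. Put $K=\Q(\mu_{lp})$, and let $H$ be the quotient of $H^2(X)\otimes_RK$ by the classes supported on the bad fibers. They proved that $\dim_KH=1$, and that the regulator of a class in $H^3_\sM(X,\Q(2))$ supported over $t^l=1$ is given by values of ${}_3F_2$. These classes span at most one dimension over $K$, and their real regulator was shown to be non-trivial if $p<l$ and $a+b\ne p$ \cite[Theorems 4.12, 6.5, 6.6]{ao1}. They also asked whether regulators of motives with CM by an abelian field are in general expressed by values of ${}_{k+1}F_k$.

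We strengthen these results in two directions: the rank in $K_1$, and the next $K$-group. Below, the subscript ``ind'' means the quotient by the decomposable classes.

\begin{thm}[see Sect. 6]\label{main X}\
\begin{enumerate}
\item If $l,p\ge5$, then
$$\dim_K H^3_\sM(X,\Q(2))_\ind\otimes_RK\ \ge\
\begin{cases}3&\text{if $a\ne b$ and $a+b\ne p$},\\ 2&\text{otherwise}.\end{cases}$$
\item If $l$ is odd, and $a=b$ or $a+b=p$, then the real regulator
$$H^3_\sM(X,\Q(3))\otimes\R\to H_\C/H_\R(3)$$
is surjective.
\end{enumerate}
\end{thm}

Part (ii) includes the Legendre case $p=2$, in which the real regulator on $K_1$ has zero target.

We deduce this from two theorems on the Fermat surface
$$F\colon\ x_0^N+x_1^N+x_2^N+x_3^N=0.$$
The characters of its group $G$ of diagonal automorphisms are indexed by the quadruples $\ba=(a_0,a_1,a_2,a_3)$ in $\frac1N\Z/\Z$ with sum zero. Call $\ba$ \emph{non-degenerate} if all $a_i$ and all $a_i+a_j$ ($i\ne j$) are non-zero. Let $\Lambda\subset H^3_\sM(F,\Q(2))$ be the space of classes supported on the $3N^2$ standard lines, and $\Lambda^\ba$ the $\ba$-component of $\Lambda\otimes\C$.

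\begin{thm}[Rank formula, see Sect. 4.3]\label{main rank}
Suppose that $\gcd(N,6)=1$. If $\ba$ is non-degenerate and has exactly $d$ distinct entries, then $\dim\Lambda^\ba=d-1$. The image of $\Lambda$ in $H^3_\sM(F,\Q(2))_\ind$ has dimension
$$(N-1)(3N^2-24N+49).$$
For arbitrary $N$, this image has dimension $3N^3+O(N^2)$.
\end{thm}

Thus the rank drops when two entries of $\ba$ coincide. The same coincidence produces a class in $K_3$. For $0<s,u<1$, put
$$\Psi(s,u)=\frac{\Gamma(s)^2\,\Gamma(u+1-s)}{u^2\,\Gamma(u+s)}\cdot
{}_4F_3\left({1,\ u,\ u,\ u+1-s\atop u+1,\ u+1,\ u+s};1\right).$$

\begin{thm}[Regulator formula, see Theorems \ref{K3 formula} and \ref{K3 nonvanishing}]
Let $N$ be arbitrary, and let $\ba$ be non-degenerate with $a_0=a_1$. Let $[\ba]$ be its orbit under $(\Z/N\Z)^\times$ and $e\in\Q[G]$ the associated idempotent. There are an explicit class $\theta\in eH^3_\sM(F,\Q(3))$ and a cycle $\gamma\in eH_2(F,\Q)$ such that
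$$r_\sD(\theta)(g_*\gamma)\equiv\pm\frac1{N^3}\sum_{\bb\in[\ba]}\chi_\bb(g)\exp(\pi i\{b_0\})\,\Psi(\{b_0\},\{b_0+b_3\})\pmod{\Q(3)}$$
for all $g\in G$. The real regulators of the $G$-translates of $\theta$ span $eH^3_\sD(F_\C,\R(3))$.
\end{thm}

The ${}_3F_2$-formula of \cite{ao1} was extended to other fibrations in \cite{ao2}. Its relation with the lines on Fermat surfaces is due to Terasoma \cite[Sect. 4]{aot}, and our three classes in $K_1$ come from that configuration by permuting the coordinates. The new point is the determination of their relations. Related cycles on Fermat Jacobians were considered by Sarkar \cite{sarkar}, following Collino. Nemoto and Sato \cite{ns} obtained large ranks for the very general member of a family of surfaces, whereas our surfaces are individual ones over $\ol\Q$. The class $\theta$ is modeled on Ross's symbol in $K_2$ of a Fermat curve \cite{ross}, whose regulator was computed by Otsubo \cite{otsubo}. Other higher analogues of that symbol appear in \cite{asakura} and \cite{bln}.

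Several questions remain open. We do not determine the exact rank when $\gcd(N,6)>1$, nor construct a class in $K_3$ when the $a_i$ are distinct. We prove no relation with $L$-values, and the irrationality question of \cite[Example 6.8]{ao1} is not decided here.

The key to Theorem \ref{main rank} is an inequality. At each embedding of Hodge type $(1,1)$, the real regulators of the three classes are, up to explicit signs, the side lengths of a non-degenerate triangle. The independence is thereby reduced to showing that these signs vary with the embedding. For $N$ prime to $6$, this settles every case but one, of conductor $35$, which we treat by reduction modulo $5$.

Sect. 2 introduces the cycles and bounds the ranks from above. The inequality is proved in Sect. 3, and the rank formula in Sect. 4. Sect. 5 deals with $K_3$, and in Sect. 6 we return to $X$.

\subsection*{Notations}
Varieties are defined over $\ol\Q\subset\C$. We write $\{x\}=x-\floor x$ and $\e=\exp(\pi i/N)$. The beta function is denoted by $B(\ ,\ )$. Vector spaces are tensored with $\C$ whenever an idempotent with complex coefficients is applied.

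\section{Preliminaries}

\subsection{The setting}
Let $G=\mu_N^4/\mu_N$ and put
$$\chi_\ba(g)=\prod_i g_i^{Na_i},\qquad e_\ba=\frac1{|G|}\sum_{g\in G}\chi_\ba(g)^{-1}g_*,\qquad |\ba|=\sum_i\{a_i\}.$$
Let $H^2(F)^\ba\subset H^2(F,\C)$ be the subspace on which $g^*=\chi_\ba(g)$. We use two classical facts. If all $a_i\ne0$, then $H^2(F)^\ba$ is one-dimensional of Hodge type $(3-|\ba|,|\ba|-1)$ \cite{shioda}. If $\gcd(N,6)=1$, then $\mathrm{Pic}(F)\otimes\Q$ is spanned by the standard lines \cite{aoki}, \cite{as}.

Throughout, $(j,j',j'')$ is a cyclic permutation of $(1,2,3)$. Define subsets of $F$ by
$$Z=\{x_0x_1x_2x_3=0\},\qquad D_j=\{x_0^N+x_j^N=0\},\qquad \Sigma_j=D_{j'}\cap D_{j''}.$$
The standard lines are the components of the $D_j$, and $D_j\setminus Z$ is a disjoint union of $N^2$ copies of $\mathbb G_m$. The sets $\Sigma_j$ are disjoint from $Z$ and from each other, and $G$ acts simply transitively on each of them.

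\begin{lem}\label{acyclic}
If $\ba$ is non-degenerate, then $e_\ba$ annihilates the zero-cycles on $Z$, the divisors supported on $Z\cup D_1\cup D_2\cup D_3$, and the motivic and Betti Borel--Moore homology of $Z$ and of $D_j\setminus Z$.
\end{lem}

\begin{proof}
The curve $x_i=0$ is fixed pointwise by the $i$th factor of $\mu_N^4$, on which $\chi_\ba\ne1$. Next, consider the subgroup multiplying $x_0$ and $x_j$ by a common root of unity. On it $\chi_\ba\neq1$, since $a_0+a_j\ne0$. It preserves each component $\mathbb G_m$ of $D_j\setminus Z$ and acts there by torsion translations, hence trivially on homology with rational coefficients.
\end{proof}

\subsection{Cycles on the lines}
Let $S$ be a smooth projective surface. A \emph{precycle} is an element $\sum(C,f_C)$ of $\bigoplus_C\ol\Q(C)^\times\otimes\Q$, where $C$ runs through the curves on $S$. It is a \emph{cycle} if $\sum\operatorname{div}f_C=0$. The group $H^3_\sM(S,\Q(2))$ consists of the cycles modulo tame symbols. The decomposable classes are those coming from $\mathrm{Pic}(S)\otimes\ol\Q^\times$.

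For $P\in\Sigma_j$, let $L'\subset D_{j'}$ and $L''\subset D_{j''}$ be the lines through $P$. Let $z_P$ be the constant multiple of $x_0/x_j$ with $z_P(P)=1$, and put
$$\xi_P=(L',1-z_P)-(L'',1-z_P).$$
The divisor of $\xi_P$ is supported on $Z$, so $e_\ba\xi_P$ is a cycle for non-degenerate $\ba$. Since $g_*\xi_P=\xi_{gP}$, it depends on $P\in\Sigma_j$ only through a root of unity. Let $P_j\in\Sigma_j$ be the point with $x_0=x_j=\e$ and $x_{j'}=x_{j''}=1$, and put $\xi_j=e_\ba\xi_{P_j}$.

\begin{lem}\label{span}
If $\ba$ is non-degenerate, then $\xi_1,\xi_2,\xi_3$ span $\Lambda^\ba=e_\ba\Lambda$.
\end{lem}

\begin{proof}
Let $\sum(L,f_L)$ be a cycle on the standard lines. Outside $Z$, the zeros and poles of the $f_L$ lie in $\bigcup\Sigma_j$, and the two orders at each such point are opposite. After subtracting a combination of the $\xi_P$, each $f_L$ is therefore a unit on $L\setminus Z$. Such a precycle is killed by $e_\ba$, by Lemma \ref{acyclic}.
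\end{proof}

\subsection{Quotients}

\begin{lem}\label{quotient}
Let $\Gamma$ be a finite group of automorphisms of $F$, and $S$ a smooth projective model of $F/\Gamma$. Then $H^3_\sM(S,\Q(2))_\ind\simeq H^3_\sM(F,\Q(2))_\ind^\Gamma$. Both sides vanish if $S$ is rational.
\end{lem}

\begin{proof}
Blowing up a point adds only decomposable classes. This gives the vanishing for rational surfaces, and lets us replace $F$ by an equivariant blow-up with a morphism $f$ to $S$. Then $f_*f^*=|\Gamma|$. The correspondence $f^*f_*-\sum_{g\in\Gamma}g$ is a combination of products $C_1\times C_2$ of contracted curves, and these send every class to a decomposable one.
\end{proof}

\begin{ppn}\label{upper}\
\begin{enumerate}
\item If $\ba$ is degenerate, then $e_\ba H^3_\sM(F,\Q(2))_\ind=0$.
\item If $\ba$ is non-degenerate and $a_2=a_3$, then $\xi_2-\xi_3$ is decomposable.
\end{enumerate}
\end{ppn}

\begin{proof}
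Put $X_i=x_i^N$. The function field of $F/\ker\chi_\ba$ is generated over that of the plane $\sum X_i=0$ by a monomial $m$ of degree zero and character $\chi_\ba$. A field obtained from $\ol\Q(t_1,t_2)$ by adjoining a root of a monomial in $t_1,t_2$ is the function field of a torus, hence rational.

For (i), we may suppose that $a_0=0$ or $a_0+a_1=0$. Take $(t_1,t_2)=(X_1/X_3,X_2/X_3)$ or $(X_0/X_1,X_2/X_3)$ respectively, and apply Lemma \ref{quotient}.

For (ii), let $\tau$ exchange $x_2$ and $x_3$. It commutes with $e_\ba$ and sends $\xi_{P_2}$ to $-\xi_{P_3}$. Hence $\xi_2-\xi_3$ is fixed by $\Gamma=\langle\ker\chi_\ba,\tau\rangle$. We can choose $m$ fixed by $\tau$. Then $F/\Gamma$ has function field $\ol\Q(X_1/X_0,X_2X_3/X_0^2,m)$, which is again rational.
\end{proof}

\subsection{The product of two curves}\label{product}
Let $C$ be the projective curve with affine equation $x^N+y^N=1$. Let $V$ be the blow-up of $C\times C$ at the $N^2$ pairs of points at infinity. By Shioda--Katsura \cite{sk}, the map
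$$\varpi\colon V\to F,\qquad ((x,y),(x',y'))\mapsto(x:y:\e x':\e y')$$
is a $\mu_N^4$-equivariant morphism, and over $F\setminus Z$ it is the quotient by the diagonal $\mu_N$.

Let $\ba$ be non-degenerate. A component of $\varpi^{-1}(Z)$ either lies in $xyx'y'=0$, or is the strict transform of a curve at infinity. In both cases it is fixed pointwise by a subgroup on which $\chi_\ba\ne1$. By localization, we get isomorphisms
\begin{equation}\label{iso}
\varpi_*\colon e_\ba H^3_\sM(V,\Q(2))\simeq e_\ba H^3_\sM(F,\Q(2)),\qquad \varpi^*\colon H^2(F)^\ba\simeq H^2(V)^\ba.
\end{equation}

For a standard line $L$, let $\wt L$ be the closure of $\varpi^{-1}(L\setminus Z)$. If $L\subset D_1$, it is an exceptional curve. Otherwise it comes from the graph of an automorphism of $C$. Define $\wt\xi_P$ by replacing each term $(L,f)$ of $\xi_P$ by $[\wt L:L]^{-1}(\wt L,f\circ\varpi)$. Then $\varpi_*\wt\xi_P=\xi_P$. The divisor of $\wt\xi_P$ is $\mu_N$-invariant and its push-forward is supported on $Z$, so it is supported on $\varpi^{-1}(Z)$. Thus $e_\ba\wt\xi_P$ is a cycle, and it corresponds to $e_\ba\xi_P$ under \eqref{iso}.

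\section{Real Regulators}

In this section, $N$ is arbitrary and $\ba$ is non-degenerate.

\subsection{The triangle inequality}
Up to a constant factor, the real regulator \cite{beilinson} of a cycle $\xi=\sum(C,f_C)$ is the functional on $H^{1,1}$ given by
$$\langle\xi,\omega\rangle=\sum\int_C\log|f_C|\,\omega,$$
where $\omega$ is a smooth closed $(1,1)$-form. Suppose that $|\ba|=2$ and put $A_i=N\{a_i\}$. A point $P\in\Sigma_j$ has coordinates $p_i\in\mu_{2N}$. As $\sum A_i=2N$, the number $P^\ba=\prod p_i^{A_i}$ does not depend on their choice.

\begin{ppn}\label{triangle}
If $|\ba|=2$, there are a generator $\omega_\ba$ of $H^2(F)^\ba$ and positive real numbers $\phi_1,\phi_2,\phi_3$ such that, for each $j$,
$$\langle e_\ba\xi_P,\omega_\ba\rangle=P^\ba\phi_j\quad(P\in\Sigma_j),\qquad \phi_j<\phi_{j'}+\phi_{j''}.$$
\end{ppn}

\begin{proof}
It suffices to find $\omega_\ba$ such that the first formula holds with real numbers $\phi_j$ satisfying
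\begin{equation}\label{weak}
\phi_2>0,\qquad\phi_3>0,\qquad|\phi_1|<\phi_2+\phi_3.
\end{equation}
Indeed, our definitions are invariant under cyclic permutations of $x_1,x_2,x_3$, and the triple $(\phi_j)$ is unique up to a scalar. Any two of the three normalizations so obtained have a positive entry in the same position, so they differ by a positive factor.

Since $\prod p_i^N=1$, we have $P^{-\ba}=\ol{P^\ba}$. Using complex conjugation, we may therefore suppose that $s:=(A_0+A_1)/N<1$. As $(N-A_2)+(N-A_3)=Ns$, the forms
$$x^{A_0}y^{A_1}\,d\log(x/y),\qquad x'^{\,N-A_2}y'^{\,N-A_3}\,d\log(x'/y')$$
are both holomorphic on $C$. The product of the first with the conjugate of the second is a smooth closed form on $V$ which generates $H^2(V)^\ba$. A constant multiple of it is
$$\omega=-i\,\frac{x_0^{A_0}x_1^{A_1}\,\ol x_2^{\,N-A_2}\,\ol x_3^{\,N-A_3}}{|x_0^N+x_1^N|^{2s}}\;d\log\frac{x_0}{x_1}\wedge d\log\frac{\ol x_2}{\ol x_3}.$$
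Let $\omega_\ba$ be the class corresponding to $\omega$ by \eqref{iso}. Computing with $\wt\xi_P$, we find that $\langle e_\ba\xi_P,\omega_\ba\rangle$ is the difference of the integrals of $\log|1-z_P|\,\omega$ over $L'$ and $L''$. A line in $D_1$ contributes zero, since $\omega$ vanishes on the exceptional curves.

Put $\kappa=(p_0p_1)^N=(p_2p_3)^N$, which is $1$ on $\Sigma_1$ and $-1$ on $\Sigma_2\cup\Sigma_3$. With $t=z_P$, a line through $P$ in $D_2$ or $D_3$ is parametrized by $(p_0t:p_1:p_2t:p_3)$ or $(p_0t:p_1:p_2:p_3t)$. The integral over it is $\kappa P^\ba I_2(\kappa)$ or $-\kappa P^\ba I_3(\kappa)$ respectively, where
$$I_k(\kappa)=-\int_\C\log|1-t|\;\frac{t^{A_0}\,\ol t^{\,N-A_k}}{|1+\kappa t^N|^{2s}}\;\frac{i\,dt\wedge d\ol t}{|t|^2}.$$
These integrals converge absolutely, and we obtain
$$\phi_1=I_2(1)+I_3(1),\qquad\phi_2=I_3(-1),\qquad\phi_3=I_2(-1).$$

Write $t=\rho\exp(i\vartheta)$ with $\rho\ne1$, and put $q=\min(\rho,\rho^{-1})$. We have the Fourier expansions
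\begin{align*}
-\log|1-t|&=-\log\max(1,\rho)+\sum_{m\ne0}\frac{q^{|m|}}{2|m|}\exp(im\vartheta),\\
|1+\kappa t^N|^{-2s}&=\sum_{n\in\Z}(-\kappa)^nw_n(\rho)\exp(iNn\vartheta).
\end{align*}
Here $w_n(\rho)>0$, because $(1-T)^{-s}$ has positive Taylor coefficients. Integration in $\vartheta$ retains the terms with $m+Nn+A_0+A_k-N=0$. For each $n$ there is one such $m$, and $m\neq0$ by the non-degeneracy. Hence
$$I_k(\kappa)=\sum_{n\in\Z}(-\kappa)^nc_{k,n},$$
with $c_{k,n}>0$ independent of $\kappa$. The termwise integration in $\rho$ is justified by positivity for $\kappa=-1$, and then by domination for $\kappa=1$. Therefore $I_k(1)$ is real and $|I_k(1)|<I_k(-1)$, which proves \eqref{weak}.
\end{proof}

\subsection{A criterion for independence}
Lift the $a_i$ to rational numbers with sum zero. Put
$$T(\ba)=\{h\in(\Z/2N\Z)^\times\mid |h\ba|=2\},\qquad \eta_j(h)=(-1)^{\floor{ha_0}+\floor{ha_j}}.$$
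Another lift changes $\eta_j$ only by a constant sign. For $h\in T(\ba)$ we have $\sum_i\floor{ha_i}=-2$, so that $\eta_j(h)=\eta_{j'}(h)\eta_{j''}(h)$.

\begin{cor}\label{criterion}\
\begin{enumerate}
\item If $T(\ba)\ne\emptyset$, then each $\xi_j$ is non-zero.
\item If $\eta_j$ takes both signs on $T(\ba)$, then $\xi_{j'},\xi_{j''}$ are linearly independent.
\item If this holds for every $j$, then $\xi_1,\xi_2,\xi_3$ are linearly independent.
\end{enumerate}
\end{cor}

\begin{proof}
Let $h\in T(\ba)$, and choose $\sigma\in\mathrm{Gal}(\ol\Q/\Q)$ with $\sigma(\e)^h=\e$. It acts $\C$-linearly on $H^3_\sM(F,\Q(2))\otimes\C$, and
$$\sigma\xi_j=e_{h\ba}\xi_{\sigma P_j},\qquad(\sigma P_j)^{h\ba}=\e^{N(a_0+a_j)}\eta_j(h).$$
Apply Proposition \ref{triangle} to $h\ba$, and write $\phi_j(h)$ for the resulting numbers. A relation $\sum_jc_j\e^{-N(a_0+a_j)}\xi_j=0$ then implies
$$\sum_jc_j\eta_j(h)\phi_j(h)=0\qquad(h\in T(\ba)).$$
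This proves (i). As the system has real coefficients, it is enough to consider real solutions. If $\eta_j$ takes both signs, we can choose $h$ with $c_{j'}\eta_{j'}(h)\cdot c_{j''}\eta_{j''}(h)\ge0$, and then
$$|c_{j'}|\phi_{j'}(h)+|c_{j''}|\phi_{j''}(h)=|c_j|\phi_j(h).$$
If $c_j=0$, all the coefficients vanish, which is (ii). For (iii), take $j$ with $|c_j|$ minimal. The strict triangle inequality forces $c_j=0$, and we conclude by (ii).
\end{proof}

\section{Ranks}

Until the last step of Sect. 4.3, we assume that $\gcd(N,6)=1$, and identify $(\Z/2N\Z)^\times$ with $(\Z/N\Z)^\times$. We call $\ba$ \emph{exceptional} if it is a permutation of a unit multiple of $\frac1{35}(1,6,4,24)$.

\subsection{Variation of the signs}

\begin{lem}\label{signs}
Let $\ba$ be non-degenerate. Then $T(\ba)\ne\emptyset$. If moreover $a_0\ne a_j$ and $a_{j'}\ne a_{j''}$, then $\eta_j$ takes both signs on $T(\ba)$, unless $\ba$ is exceptional and $a_0+a_j$ has order $7$.
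\end{lem}

\begin{proof}
We may take $j=1$. In $\Q/\Z$, put $x=a_0$, $y=-a_2$ and $w=a_0+a_1$, so that $\ba=(x,w-x,-y,y-w)$. Let $n\ge5$ be the order of $w$. We have $x,y\notin\{0,w\}$, and the additional hypothesis says that $2x,2y\ne w$.

Let $k=1$ or $2$, and assume the additional hypothesis if $k=2$. Let $S$ be the set of units $h$ with $hw=k/n$. Call $h\in S$ \emph{bad for $x$} if $0<\{hx\}<k/n$, and similarly for $y$. If $h$ is bad for neither, then
$$\{ha_0\}+\{ha_1\}=1+\frac kn,\qquad\{ha_2\}+\{ha_3\}=1-\frac kn.$$
So $h\in T(\ba)$ and, as $N$ is odd, $\eta_1(h)=(-1)^{N(a_0+a_1)+1+k}$. It therefore suffices to find such an $h$ for each $k$.

\emph{Step 1: at most half of $S$ is bad for $x$.} If $nx=0$, no $h$ is bad, by the hypotheses on $x$. Otherwise let $q$ be a prime dividing the order of $nx$. By the Chinese remainder theorem, the set $Sx$ is a disjoint union of \emph{$q$-blocks}. These are cosets of $\frac1q\Z/\Z$, from each of which one point is removed if the $q$-primary part of $x$ has order exactly $q$. No point is removed if $q\mid n$. The map $S\to Sx$ has fibers of equal size.

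A coset has at most $\ceil{kq/n}$ points in the interval $(0,k/n)$. For $q,n\ge5$ we have $\ceil{q/n}<(q-1)/2$ and $\ceil{2q/n}\le(q-1)/2$. Hence at most half of each block is bad. Exactly half is possible only if $k=2$, a point is removed, and
$$(n,q)=(5,7),\ (5,11),\ (5,13)\ \text{ or }\ (7,5).$$
The same applies to $y$, so the case $k=1$ is settled. Suppose from now on that $k=2$ and that every $h\in S$ is bad for $x$ or for $y$. Then the two bad sets are complementary, and exactly half of every block is bad.

\emph{Step 2: the case of equality.} Let $q$ be the largest prime dividing the order of $nx$. The coset of $z$ has $\ceil{2q/n}$ points in $(0,2/n)$ if and only if
\begin{equation}\label{full}
0<\{qz\}<\{2q/n\}.
\end{equation}
The right side is $\frac45,\frac25,\frac15,\frac37$ in the four cases, and \eqref{full} holds for all $z\in Sx$.

If a prime $q'<q$ divided the order of $nx$, then $n=5$ and $S(qx)$ would contain a $q'$-block. For $q'=5$ this is a full coset, which fits in no open interval of length $\frac45$. For $q'\ge7$ we have $q\ge11$, and the block fits in no interval of length $\frac25$. So $nx$ has order $q$, and
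$$Sx=\{z+t/q\mid t\in\mathbb F_q^\times\}\quad\text{for some }z\in\tfrac1n\Z/\Z.$$
The removed point $z$ satisfies \eqref{full} and does not lie in $(0,2/n)$. This leaves only the following possibilities.
$$\begin{array}{c|cccc}
(n,q)&(5,7)&(5,7)&(7,5)&(7,5)\\ \hline
z&4/5&3/5&6/7&3/7\\
\text{bad }t&\{2,3,4\}&-\{2,3,4\}&\{1,2\}&-\{1,2\}
\end{array}$$
The same table applies to $y$, with the same $q$. The parameters $t$ of $hx$ and $hy$ have a constant ratio.

If $n=5$, the complement of $\{2,3,4\}$ in $\mathbb F_7^\times$ must thus be $c\{2,3,4\}$ for some $c$. Comparing sums gives $c=-1$, which is impossible as $-3=4$. Let $n=7$. Exchanging $a_0,a_1$ or $a_2,a_3$ replaces $x$ by $w-x$ or $y$ by $w-y$, so we may suppose that $z=6/7$ for both. Complementarity then gives $hx=\frac67+\frac t5$ and $hy=\frac67-\frac t5$. For $t=1$ we get $h\ba=\frac1{35}(2,8,12,13)=\frac2{35}(1,4,6,24)$, so $\ba$ is exceptional.
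\end{proof}

\subsection{The exceptional character}
We now use the boundary map at a finite prime, as Mildenhall \cite{mildenhall} did for products of elliptic curves. The reduction computed below is an instance of the results of Coleman--McCallum \cite{cm}.

\begin{ppn}\label{exceptional}
If $\ba$ is exceptional, then $\dim\Lambda^\ba=3$.
\end{ppn}

\begin{proof}
By permutation and Galois conjugation, we may take $\ba=\frac1{35}(1,6,4,24)$. Since $a_0+a_1=\frac15$, Lemma \ref{signs} and Corollary \ref{criterion} show that $\xi_2,\xi_3$ are independent. We construct a linear map which kills them but not $\xi_1$.

On $C$ put $r=(x/y)^{N/7}$ and $v=(xy)^{N/5}$. These functions define a quotient curve
$$Y\colon\ v^5=r^7/(1+r^7)^2$$
of genus $14$, with an action of $\mu_7\times\mu_5$ and an involution $\iota(r,v)=(r^{-1},v)$. The character $\chi_\ba$ factors through $(\mu_7\times\mu_5)^2$, and its restriction to $\mu_5^2$ is $(\zeta,\zeta')\mapsto(\zeta/\zeta')^3$.

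As $N$ is odd, we may use $-1$ in place of $\e$ in the definitions of $\varpi$ and $P_j$. Let $\Delta$ and $\Delta'$ be the graphs of the identity and of $\iota$. By \eqref{iso} and push-forward to $Y\times Y$, the classes $\xi_1,\xi_2,\xi_3$ go to non-zero multiples of
\begin{equation}\label{three}
e_\ba\bigl((\Delta,1-r)-(\Delta',1-r)\bigr),\qquad e_\ba(\Delta',1+r),\qquad e_\ba(\Delta,1+r),
\end{equation}
where $r$ is taken on the first factor.

Work over a sufficiently large finite extension of $\Q_5$. Let $\zeta_5$ be a primitive fifth root of unity and $\lambda=\zeta_5-1$. Substitute
$$4^{1/5}v=1+\lambda v_1,\qquad (r^7-1)/(r^7+1)=(-\lambda^5)^{1/2}r_1.$$
The equation of $Y$ becomes $(1+\lambda v_1)^5=1+\lambda^5r_1^2$, which reduces to the genus $2$ curve $v_1^5-v_1=r_1^2$. The locus $|r_1|\le1$ consists of seven discs, centered at $r=\zeta\in\mu_7$. So a regular semistable model of $Y$ has seven such components $E_\zeta$. They account for the whole genus. Hence the other components are rational, and the Jacobian $J$ has good reduction $J_0=\prod_\zeta\mathrm{Jac}(E_\zeta)$.

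Push the cycles \eqref{three} to $J\times J$. Then apply the boundary map of the localization sequence, which has values in $\mathrm{CH}_1(J_0\times J_0)\otimes\C$, and take the cycle class in $H_1(J_0)\otimes H_1(J_0)$. Here we use $2$-adic homology and an isomorphism $\ol\Q_2\simeq\C$. This operation is equivariant. A term $(\Delta,f)$ contributes $\sum_\zeta\operatorname{ord}_{E_\zeta}(f)\,\delta_\zeta$, where $\delta_\zeta\in H_1(E_\zeta)^{\otimes2}$ is the K\"unneth component of the diagonal. A term $(\Delta',f)$ contributes the image of this sum under $1\otimes\iota$.

The function $1+r$ is a unit along every $E_\zeta$, so the last two cycles go to zero. The function $1-r$ has some order $c>0$ along $E_1$ and is a unit along the other $E_\zeta$. As $\iota$ induces the hyperelliptic involution of $E_1$, the first cycle goes to $2c\,e_\ba\delta_1$.

Now $\mu_7^2$ permutes the summands $H_1(E_\zeta)\otimes H_1(E_{\zeta'})$ simply transitively. The group $\mu_5$ acts on $E_1$ by translating $v_1$, and each of its non-trivial characters $\psi$ occurs in $H_1(E_1)$. So the $(\psi,\psi^{-1})$-component of $\delta_1$ is non-zero, and $e_\ba\delta_1\ne0$.
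\end{proof}

\subsection{Rank formula}

\begin{proof}[Proof of Theorem \ref{main rank}]
Let $\gcd(N,6)=1$ and let $\ba$ be non-degenerate. Since the lines span $\mathrm{Pic}(F)\otimes\Q$, Lemma \ref{acyclic} shows that $e_\ba$ kills the decomposable classes. As $N$ is odd, $\ba$ does not consist of two pairs of equal entries. Up to permutation, there are three cases.
\begin{itemize}
\item $d=2$ and $a_1=a_2=a_3$. By Proposition \ref{upper} and its cyclic permutations, the $\xi_j$ are equal. They are non-zero since $T(\ba)\ne\emptyset$.
\item $d=3$ and $a_2=a_3$. Then $\xi_2=\xi_3$. Lemma \ref{signs} applies with $j=2$, so $\xi_1,\xi_3$ are independent.
\item $d=4$. Either Lemma \ref{signs} applies with every $j$, or Proposition \ref{exceptional} applies. So the $\xi_j$ are independent.
\end{itemize}
In each case we used Corollary \ref{criterion}. By Lemma \ref{span}, $\dim\Lambda^\ba=d-1$.

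There are $(N-1)(N^2-3N+3)$ characters with all $a_i\ne0$, of which $3(N-1)(N-2)$ are degenerate. So $(N-1)(N-3)^2$ are non-degenerate. Among these, $4(N-1)$ have $d=2$. Also $(N-1)(N-3)$ have $a_2=a_3$, including $2(N-1)$ with $d=2$, so that $6(N-1)(N-5)$ have $d=3$. By Proposition \ref{upper} (i), the image of $\Lambda$ has dimension
$$(N-1)\bigl(3(N-3)^2-6(N-5)-8\bigr)=(N-1)(3N^2-24N+49).$$

Finally let $N$ be arbitrary. Lemma \ref{span} and Proposition \ref{upper} give the upper bound $3N^3$. Regard the lift of $\ba$ as a point of the torus $\{x\in(\R/2\Z)^4\mid\sum x_i=0\}$. Inside the locus where no $x_i$ is an integer, consider seven non-empty open sets. One is given by $\sum\{x_i\}=1$. The others are given by $\sum\{x_i\}=2$ together with a choice of $j$ and of the parity of $\floor{x_0}+\floor{x_j}$. Suppose that $\ba$ is non-degenerate and that its $(\Z/2N\Z)^\times$-orbit meets all seven. Then $e_\ba$ kills $\mathrm{Pic}(F)$, as some conjugate of $\ba$ has Hodge type $(2,0)$. So $\ba$ contributes three dimensions, by Corollary \ref{criterion}.

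For each of the seven sets, fix a real trigonometric polynomial with positive mean which is negative outside the set. The average of a character $\psi$ of the torus over the orbit is a normalized Ramanujan sum. Its absolute value is at most $1/\varphi(m)$, where $m$ is the order of $\psi(\ba)$. So the orbit meets all seven sets unless $\psi(\ba)$ has bounded order for one of finitely many $\psi\ne1$, where the bound and the finite set are independent of $N$. This excludes $O(N^2)$ characters, and so does the non-degeneracy.
\end{proof}

\begin{ex}
For $N=5$ and $7$ the ranks are $16$ and $168$. Up to permutations and units, the non-degenerate characters are $\frac15(1,1,1,2)$, $\frac17(1,1,1,4)$ and $\frac17(1,1,2,3)$. For each of them $d-1=\frac12\#T(\ba)$. The real Deligne cohomology of the transcendental part of $F$ over $\Q(\mu_N)$ has dimension $\frac12\sum_\ba\#T(\ba)$, so in these two cases the regulators of our cycles define a $\Q$-structure on it.
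\end{ex}

\section{Regulators on $K_3$}

In this section, $N$ is arbitrary and $\ba$ is non-degenerate with $a_0=a_1$. Put $e=\sum_{\bb\in[\ba]}e_\bb\in\Q[G]$. We use the affine coordinates $(x,y,z)=(\e x_0/x_2,\e x_1/x_2,\e x_3/x_2)$, in which
$$F\colon x^N+y^N+z^N=1,\qquad D_1\colon z^N=1,\qquad D_3\colon y^N=1.$$

\subsection{The symbol}
On $U=F\setminus(Z\cup D_1\cup D_3)$ we have the units
$$f_1=1-y,\qquad f_2=1-z,\qquad f_3=1-\e x/z.$$

\begin{ppn}
The class $e\{f_1,f_2,f_3\}\in H^3_\sM(U,\Q(3))$ is the restriction of a class $\theta\in eH^3_\sM(F,\Q(3))$.
\end{ppn}

\begin{proof}
By Lemma \ref{acyclic} and localization, it suffices to extend it to $F\setminus(Z\cup D_3)$. The obstruction is its residue in $eH^2_\sM(D_1\setminus(Z\cup\Sigma_2),\Q(2))$. By the same lemma, a second residue embeds this group in $eH^1_\sM(\Sigma_2,\Q(1))$.

Put $t=\e x$. The residue of $\{f_1,f_2,f_3\}$ is supported on the lines $z=1$, $y=\lambda t$ with $\lambda\in\mu_N$. Up to a common sign, it is $\{1-\lambda t,1-t\}$ there, which is torsion for $\lambda=1$. Identify $\Sigma_2$ with $\mu_N^3$ by $(t,y,z)$. Taking the residues at $t=1$ and $t=\lambda^{-1}$, we obtain
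$$\pm\sum_{\lambda\ne1}\bigl([(1,\lambda,1)]-[(\lambda,1,1)]\bigr)\otimes(1-\lambda).$$
The two points in each term differ by $(\lambda,\lambda^{-1},1)$. This element lies in $\ker\chi_\ba$ since $a_0=a_1$, so $e$ kills the sum.
\end{proof}

\subsection{Regulator formula}
The Beilinson regulator $r_\sD(\theta)$ lies in
$$H^3_\sD(F_\C,\Q(3))=H^2(F,\C/\Q(3))=\operatorname{Hom}(H_2(F,\Q),\C/\Q(3)).$$
Let $\delta\subset F(\C)$ be the real triangle $x,y,z\ge0$. Its boundary lies in $Z$ and is killed by $e$, so $\gamma=e\delta$ is a cycle.

\begin{thm}\label{K3 formula}
With a sign independent of $g\in G$, we have
$$r_\sD(\theta)(g_*\gamma)\equiv\pm\frac1{N^3}\sum_{\bb\in[\ba]}\chi_\bb(g)\exp(\pi i\{b_0\})\,\Psi(\{b_0\},\{b_0+b_3\})\pmod{\Q(3)}.$$
\end{thm}

\begin{proof}
\emph{Step 1: a cocycle.} Blow up the affine surface at the points where $x=z=0$ or $x=y=0$, and remove the strict transforms of $D_1$ and $D_3$. In the resulting surface, let $W_1$ and $W_2$ be the $G$-stable open sets $|y|<1$ and $|z|<1$. Put $W=W_1\cup W_2$, and let $\wt Z\subset W$ be the preimage of $Z$. The strict transform of $\delta$ is a compact pentagon in $W$ with boundary in $\wt Z$. We denote it again by $\delta$.

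Each component of the normal crossing divisor $\wt Z$ is fixed pointwise by a subgroup on which $\chi_\ba\ne1$. For the exceptional curves, this uses $a_0+a_3\ne0$ and $a_0+a_1\neq0$. Hence $e\delta$ is a cycle on $W$, and $eH^2(W,\C/\Q(3))$ injects into the cohomology of $W\setminus\wt Z$.

Using the principal logarithms of $f_1$ on $W_1$ and of $f_2$ on $W_2$, put
\begin{gather*}
\Theta_1=\log f_1\;d\log f_2\wedge d\log f_3,\qquad
\Theta_2=-\log f_2\;d\log f_1\wedge d\log f_3,\\
\Theta_{12}=\log f_1\,\log f_2\;d\log f_3.
\end{gather*}
Then $\Theta_1-\Theta_2=d\Theta_{12}$. We claim that this \v Cech--de Rham cocycle represents $\pm r_\sD\{f_1,f_2,f_3\}$ on $W\setminus\wt Z$.

To see this, let $M\subset(\C\setminus\{1\})^2$ be the set of $(y,z)$ with $|y|<1$ or $|z|<1$. The triple
$$(\log f_1\,d\log f_2,\ -\log f_2\,d\log f_1,\ \log f_1\log f_2)$$
defines a class in $\mathbb H^1(M,\sO\to\Omega^1)$. Its image in the analytic Deligne cohomology $H^2_\sD(M,\Q(2))$ has the same curvature as $\pm\{f_1,f_2\}$. So the difference lies in $H^1(M,\C/\Q(2))$. It is zero, because both classes vanish on the axes $y=0$ and $z=0$, which carry $H_1(M)$. On classes coming from $\mathbb H^1(\sO\to\Omega^1)$, the cup product with $f_3$ is the exterior product with $d\log f_3$ \cite[Sect. 1]{ev}. This proves the claim.

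The three forms have logarithmic poles along $\wt Z$. A residue is invariant under the subgroup fixing its component, so it is killed by $e$. Hence $(e\Theta_1,e\Theta_2,e\Theta_{12})$ is a holomorphic cocycle on $W$, and it represents the pull-back of $\pm r_\sD(\theta)$.

\emph{Step 2: eigencomponents.} Fix $\bb\in[\ba]$, and put $s=\{b_0\}=\{b_1\}$ and $u=\{b_0+b_3\}$. Let $\Theta^\bb$ denote the component of a form $\Theta$ on which $g^*=\chi_\bb(g)$. The characters of $y$, $z$, $x/z$ form a basis of the character group of $G$, so we may take components factor by factor. On $\delta$, write $t_0=x^N$, $t_1=y^N$, $t_2=z^N$ and $w=t_0/t_2$. Put $L_s(t)=\sum_{n\ge0}t^{n+s}/(n+s)$. The relevant components of $\log f_1$, $\log f_2$ and $d\log f_3$ are
$$-\frac1NL_s(t_1),\qquad-\frac1NL_u(t_2),\qquad-\frac{\exp(\pi is)}N\,\frac{w^{s-1}\,dw}{1+w}.$$

Cut $\delta$ along $t_1=c$ into $\delta_1\subset W_1$ and $\delta_2\subset W_2$. The value of our cocycle on $g_*\gamma$ is
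$$\sum_\bb\chi_\bb(g)\left(\int_{\delta_1}\Theta_1^\bb+\int_{\delta_2}\Theta_2^\bb\pm\int_{\delta_1\cap\delta_2}\Theta_{12}^\bb\right).$$
Let $c\to1$. The second integral tends to zero, as $\delta_2$ shrinks to an edge. The third is at most $L_s(c)L_u(1-c)\,\pi/\sin\pi s$ in absolute value, so it tends to zero too. The first tends to $\pm N^{-3}\exp(\pi is)$ times
$$I=\iint_{t_0+t_1+t_2=1,\ t_i>0}L_s(t_1)\,\frac{t_0^{s-1}\,t_2^{u-s}}{(1-t_1)(1-t_2)}\,dt_1\,dt_2.$$

\emph{Step 3: the integral.} Expand $(1-t_2)^{-1}=\sum t_2^n$ and integrate in $t_2$. All the terms are positive, and we get
$$I=\sum_{n\ge0}B(s,n+u+1-s)\int_0^1L_s(t)(1-t)^{n+u-1}\,dt.$$
Since $L_s'(t)=t^{s-1}/(1-t)$, integration by parts gives
\begin{equation}\label{series}
I=\sum_{n\ge0}\frac{B(s,n+u+1-s)\,B(s,n+u)}{n+u}
=\Gamma(s)^2\sum_{n\ge0}\frac{\Gamma(n+u+1-s)}{\Gamma(n+u+s)\,(n+u)^2}.
\end{equation}
The last expression is $\Psi(s,u)$.
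\end{proof}

\subsection{Surjectivity}

\begin{thm}\label{K3 nonvanishing}
The real regulator of $\theta$ generates $eH^3_\sD(F_\C,\R(3))$ as an $\R[G]$-module.
\end{thm}

\begin{proof}
We identify $\C/\R(3)$ with $\R$ by the real part. The eigenspaces of $eH^2(F,\C)$ are one-dimensional. So it suffices to show that the function $g\mapsto\operatorname{Re}r_\sD(\theta)(g_*\gamma)$ has a non-zero Fourier coefficient at each $\bb\in[\ba]$. Replacing $\bb$ by $-\bb$ replaces $(s,u)$ by $(1-s,1-u)$. By Theorem \ref{K3 formula}, the coefficient is therefore
$$\pm\frac{\exp(\pi is)}{2N^3}\bigl(\Psi(s,u)-\Psi(1-s,1-u)\bigr).$$
The first series in \eqref{series} shows that $\Psi(s,u)$ is strictly decreasing in $u$. Hence so is $\Psi(s,u)-\Psi(1-s,1-u)$. On the line $s+u=1$, Dixon's formula \cite[Sect. 2.3.3]{slater} gives
\begin{align*}
\Psi(1-u,u)&=\frac{\Gamma(1-u)^2\,\Gamma(2u)}{u^2}\cdot{}_3F_2\left({2u,\ u,\ u\atop u+1,\ u+1};1\right)\\
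&=\frac{\Gamma(1-u)^2\,\Gamma(2u)}{u^2}\cdot\frac{\Gamma(1+u)^3\,\Gamma(1-u)}{\Gamma(1+2u)}=\frac{\pi^3}{2\sin^3\pi u}.
\end{align*}
This is invariant under $u\mapsto1-u$. Thus the coefficient vanishes exactly when $s+u=1$. That case does not occur, since $s+u\equiv-b_2\not\equiv0\pmod\Z$.
\end{proof}

\section{The Fibered Surfaces}

\begin{proof}[Proof of Theorem \ref{main X}]
Take $N=lp$, and define rational functions on $F$ by
\begin{gather*}
t=\left(\frac{x_0x_1}{x_2x_3}\right)^p,\qquad x=\left(\frac{\e x_1}{x_3}\right)^N,\qquad v=\left(\frac{\e x_1}{x_2}\right)^N,\\
y=(t^l-x)\left(\frac{\e x_1}{x_3}\right)^{la}\left(\frac{\e x_1}{x_2}\right)^{-lb}.
\end{gather*}
The Fermat equation gives $t^l-x=v(1-x)$, whence $y^p=x^a(1-x)^b(t^l-x)^{p-b}$. The functions $x,v$ generate $\ol\Q(F)^G$, and $t,y$ are eigenfunctions. So $X$ is equivariantly birational to $F/\Gamma$, where $\Gamma\subset G$ is the stabilizer of $t$ and $y$. More precisely, the quotient $X^\circ$ of $F\setminus(Z\cup D_2\cup D_3)$ is the open subset of $X$ on which $t^l\ne0,1,\infty$ and $x\ne0,1,t^l,\infty$.

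The embeddings $\chi$ of $K$ correspond to the characters of $t^my^{-n}$ with $l\nmid m$ and $p\nmid n$. Put $\mu=\{m/l\}$, $\alpha=\{na/p\}$ and $\beta=\{nb/p\}$. These characters are
$$\ba=(\mu,\ \mu+\beta-\alpha,\ -\mu-\beta,\ \alpha-\mu).$$
They form a single orbit, and they are non-degenerate if $l$ is odd. In that case, comparing $l$-primary parts shows that only two coincidences can occur. We have $a_0=a_1$ exactly when $a=b$, and $a_2=a_3$ exactly when $a+b=p$. These do not both occur if $p$ is odd. So (i) follows from Theorem \ref{main rank} and Lemma \ref{quotient}.

For (ii), note that $H^\chi$ and $H^2(F)^\ba$ have the same image in $H^2(X^\circ,\C)$, namely the $\chi$-component of the weight $2$ part. The second space injects by Lemma \ref{acyclic}, and both are one-dimensional. So the graph of $F\dashrightarrow X$ induces an isomorphism $eH^2(F,\Q)\simeq H$. After permuting the coordinates if necessary, Theorem \ref{K3 nonvanishing} applies. The regulator commutes with correspondences, so the images on $X$ of the translates of $\theta$ give the surjectivity.
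\end{proof}

By Theorem \ref{K3 formula}, the $\chi$-component of this regulator on $X$ is given by $\Psi(\mu,\alpha)$ if $a=b$, and by $\Psi(\{\alpha-\mu\},\alpha)$ if $a+b=p$. For the Legendre family we obtain
$$\Psi\left(\mu,\tfrac12\right)=\frac{4\,\Gamma(\mu)^2\,\Gamma(\frac32-\mu)}{\Gamma(\frac12+\mu)}\cdot{}_4F_3\left({1,\ \frac12,\ \frac12,\ \frac32-\mu\atop\frac32,\ \frac32,\ \frac12+\mu};1\right).$$

\end{document}
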